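\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nn}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ox}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\inv}{^{-1}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bi}[3]{{}_{#2}{#1}_{#3}}

\begin{document}

\title[A short proof of Cohen-Montgomery duality]
{A short proof of Cohen-Montgomery duality for equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group. Asashiba and Pan showed that orbit categories and smash
products exchange $G$-invariant and $G$-graded stable equivalences of Morita
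type, for linear categories whose morphism modules are projective over the base
ring. We give a short self-contained proof, which does not need the projectivity
hypothesis. The smash product is a change of indices, and the orbit construction
followed by the smash product is restriction along an equivalence of categories.
Nothing else about orbit bimodules has to be proved. The same argument covers
Morita equivalences and singular equivalences of Morita type, with or without
level.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $G$ denotes a group and $\kk$ a commutative ring, both arbitrary.
The letters $R,S$ stand for small $\kk$-categories with $G$-actions, and $A,B$
for small $G$-graded $\kk$-categories.

The orbit category $R/G$ comes from the covering theory of Gabriel \cite{Gab},
and the smash product $A\# G$ from the duality between actions and gradings of
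Cohen and Montgomery \cite{CoM}. Cibils and Marcos \cite{CiM} and Asashiba
\cite{Asa11,Asa17} showed that the two constructions are mutually inverse on
linear categories. For bimodules, Marcus treated algebras strongly graded by a
finite group by means of a diagonal subalgebra
\cite[Lemma 1.6.3, Theorem 5.1.2]{Mar}. Also for finite groups, Pan
\cite[Theorem 5.2]{Pan} carried graded stable equivalences of Morita type over
to a matrix form of the smash product. The general case is due to Asashiba and
Pan \cite{AP}. They defined the bimodules $M/G$ and $M\# G$, and their main
theorem is the following, under the additional hypothesis that all morphism
modules of $R,S,A,B$ are projective over $\kk$.

\begin{thm-nn}
$(1)$ The categories $R$ and $S$ admit a $G$-invariant stable equivalence of
Morita type exactly when $R/G$ and $S/G$ admit a $G$-graded one.

$(2)$ The categories $A$ and $B$ admit a $G$-graded stable equivalence of Morita
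type exactly when $A\# G$ and $B\# G$ admit a $G$-invariant one.
\end{thm-nn}

We prove this as stated, together with its finer form \cite[Theorem 8.6]{AP}
for a given pair of bimodules (Theorem \ref{thm:main}). The versions for the
other three types of equivalence in \cite{AP} follow in the same way
(Theorem \ref{thm:others}).

The proof in \cite{AP} starts from the $2$-categorical duality of \cite{Asa17}
and constructs quasi-inverses of both $?/G$ and $?\# G$. For each of the two
functors it then examines tensor products, one-sided projectivity and projective
bimodules. Three observations remove most of this work.
\begin{itemize}
\item
The functor $?/G$ needs no study of its own. We have
\[
(M/G)\# G\iso\pi^*M,\qquad\text{where }\
\pi\colon (R/G)\# G\to R,\ \ x^{(a)}\mapsto ax
\]
is an equivalence commuting \emph{strictly} with $G$. Hence both directions of
(1) follow from (2). No pushdown functors, weakly equivariant functors or degree
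adjusters occur, and neither does the category $(A\# G)/G$.
\item
Finitely generated projective bimodules are recognized by the abelian category
in which they lie. So their images never have to be computed.
\item
The same holds for one-sided modules, and modules over $A\# G$ are just graded
$A$-modules. So we never restrict a two-sided presentation to one side. That is
the step where \cite{AP} uses projectivity over $\kk$.
\end{itemize}

What is new here is this reduction and the removal of the hypothesis; the
ingredients have earlier sources. The functor $\pi$ is taken from \cite{Asa17}
and is called $\zeta'_R$ in \cite{AP}. The bimodule $(M/G)\# G$ is also used in
\cite{AP}, to obtain the converse implications after the direct ones have been
proved separately. That $?/G$ and $?\# G$ are equivalences is
\cite[Theorem 5.3]{AP}, and our check that $?\# G$ respects tensor products is
in substance that of \cite[Proposition 7.1]{AP}. The description of
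$A\# G$-modules goes back to \cite{CoM,CiM}, and Lemmas \ref{lem:intrinsic} and
\ref{lem:forget} are standard (see \cite{NV} for graded rings). All of these are
proved below, so that the argument relies only on elementary category theory.

Sections \ref{sec:prelim} and \ref{sec:bimod} contain the definitions and the two
standard lemmas. Section \ref{sec:smash} deals with $?\# G$ and
Section \ref{sec:orbit} with $\pi^*$. The theorems are deduced in
Section \ref{sec:appl}. Section \ref{sec:exm} gives an example, which also
corrects two auxiliary statements of \cite{AP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bimodules}

Let $C,D,E$ be small $\kk$-categories, and write $\bi Cyx:=C(x,y)$.
A $D$-$C$-\emph{bimodule} $M$ is a family of $\kk$-modules $\bi Myx$
($y\in D$, $x\in C$) with a unital associative trilinear multiplication
\[
\bi D{y'}y\times\bi Myx\times\bi Cx{x'}\to\bi M{y'}{x'}.
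\]
Fixing one index gives a left $D$-module $M_x$ or a right $C$-module ${}_yM$.
We call $M$ \emph{finitely generated projective on each side} if every $M_x$ and
every ${}_yM$ is a direct summand of a finite direct sum of representable
modules. For an $E$-$D$-bimodule $N$, the module $\bi{(N\ox_DM)}zx$ is the
quotient of $\bigoplus_y\bi Nzy\ox_\kk\bi Myx$ by the relations
$nf\ox m=n\ox fm$, where $f$ runs over the morphisms of $D$.

\subsection{Orbit categories and smash products}

A $G$-\emph{category} is a small $\kk$-category $R$ on which $G$ acts by
$\kk$-linear automorphisms, written $x\mapsto gx$ and $r\mapsto g(r)$.
A $G$-\emph{graded category} is a small $\kk$-category $A$ with decompositions
$\bi Ayx=\bigoplus_{g\in G}\bi Ayx^g$ such that $\deg(f'f)=\deg f'\deg f$ for
homogeneous $f',f$.

\begin{dfn}\label{dfn:constructions}
(1) The \emph{orbit category} $R/G$ is the $G$-graded category with the same
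objects as $R$, whose homogeneous parts and composition $*$ are given by
\begin{equation}\label{eq:orbit}
\bi{(R/G)}yx^g:=\bi Ry{gx},\qquad u*v:=u\,g(v)\quad\text{if }\deg u=g.
\end{equation}

(2) The \emph{smash product} $A\# G$ is the $G$-category with objects $x^{(a)}$
($x\in A$, $a\in G$) and morphism modules
\[
\bi{(A\# G)}{y^{(b)}}{x^{(a)}}:=\bi Ayx^{b\inv a}.
\]
Write $u_{b,a}$ for the copy of $u\in\bi Ayx^{b\inv a}$ in this module. The
composition and the action are
\begin{equation}\label{eq:smash}
u_{c,b}\,v_{b,a}:=(uv)_{c,a},\qquad gx^{(a)}:=x^{(ga)},\qquad
g(u_{b,a}):=u_{gb,ga}.
\end{equation}
\end{dfn}

\section{\texorpdfstring{$G$}{G}-invariant and \texorpdfstring{$G$}{G}-graded
bimodules}\label{sec:bimod}

\subsection{The two kinds of bimodules}

\begin{dfn}
(1) A $G$-\emph{invariant} $S$-$R$-bimodule is a bimodule $M$ with linear maps
$\bi Myx\to\bi M{gy}{gx}$, $m\mapsto g(m)$, for $g\in G$, such that
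\[
1(m)=m,\qquad g(h(m))=(gh)(m),\qquad g(smr)=g(s)\,g(m)\,g(r).
\]
Morphisms are required to commute with these maps.

(2) A $G$-\emph{graded} $B$-$A$-bimodule is a bimodule $M$ with decompositions
$\bi Myx=\bigoplus_g\bi Myx^g$ such that $\deg(f'mf)=\deg f'\deg m\deg f$ for
homogeneous $f',m,f$. Morphisms are required to preserve degrees.
\end{dfn}

We say that $C$ and $D$ are \emph{of the same kind} if both are $G$-categories
or both are $G$-graded categories. Then $\calM(D,C)$ denotes the category of
$G$-invariant, respectively $G$-graded, $D$-$C$-bimodules. It is abelian, and its
kernels, cokernels and direct sums are formed componentwise. The regular bimodule
$C$ lies in $\calM(C,C)$. Tensor products are made $G$-invariant by
$g(n\ox m):=g(n)\ox g(m)$, and $G$-graded by $\deg(n\ox m):=\deg n\deg m$.

\subsection{Finitely generated projective bimodules}

\begin{dfn}\label{dfn:fgp}
The \emph{free bimodules of rank one} in $\calM(S,R)$ and in $\calM(B,A)$ are,
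respectively,
\[
F(y,x):=\bigoplus_{g\in G}S_{gy}\ox_\kk{}_{gx}R
\qquad\text{and}\qquad
F(y,x,g):=B_y\ox_\kk{}_xA.
\]
In the first, $h\in G$ sends $s\ox r$ in the summand $g$ to $h(s)\ox h(r)$ in
the summand $hg$. In the second, $f'\ox f$ has degree $(\deg f')\,g\,(\deg f)$.
An object of $\calM(D,C)$ is \emph{finitely generated} if it is a quotient of a
finite direct sum of these, and \emph{finitely generated projective} if it is a
direct summand of such a sum.
\end{dfn}

These are the notions of \cite[Definitions 3.7 and 3.11]{AP}, where $F(y,x,ba)$
is written $\rho_b(B_y)\ox_\kk\lambda_a({}_xA)$. The next two lemmas also cover
graded one-sided modules: take $A$ or $B$ to be $\kk$, with one object and
concentrated in degree $1$. They cover ungraded modules and bimodules as well:
take the trivial group.

\begin{lem}\label{lem:intrinsic}
An object $P$ of $\calM(D,C)$ is finitely generated if and only if every family
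of subobjects with sum $P$ has a finite subfamily with sum $P$. It is finitely
generated projective if and only if it is, in addition, a projective object.
Hence any equivalence between such categories preserves and reflects both
properties.
\end{lem}

\begin{proof}
Evaluation at $1_y\ox1_x$ (in the summand $1$ for $F(y,x)$) gives natural
isomorphisms
\[
\Hom(F(y,x),P)\iso\bi Pyx,\qquad \Hom(F(y,x,g),P)\iso\bi Pyx^g.
\]
The morphism belonging to $m$ is $s\ox r\mapsto s\,g(m)\,r$ on the summand $g$,
respectively $f'\ox f\mapsto f'mf$. Its image is the subobject generated by $m$.
So $P$ is finitely generated exactly when finitely many (homogeneous) elements
generate it. If so, and if $P$ is the sum of a family of subobjects, these
elements lie in a finite subsum. For the converse, use the family of all
subobjects generated by one (homogeneous) element.

The displayed functors of $P$ are exact, so the free bimodules are projective
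objects. Since an epimorphism onto a projective object splits, the second
assertion follows.
\end{proof}

\begin{lem}\label{lem:forget}
An object $P$ of $\calM(B,A)$ is finitely generated, respectively projective, if
and only if its underlying ungraded bimodule is.
\end{lem}

\begin{proof}
For finite generation, replace generators by their homogeneous components. For
projectivity, choose an epimorphism $p\colon F\to P$ in $\calM(B,A)$ with $F$ a
direct sum of free bimodules of rank one. As $F$ is projective with or without
its grading, it suffices to turn an ungraded section $\sigma$ of $p$ into a
graded one. For $m$ of degree $g$, let $\sigma'(m)$ be the component of
$\sigma(m)$ in degree $g$. Taking homogeneous components in $p\sigma(m)=m$ and in
$\sigma(f'mf)=f'\sigma(m)f$, for homogeneous $f',f$, shows that $\sigma'$ is a
section of $p$ in $\calM(B,A)$.
\end{proof}

\subsection{Transfers}

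The following word names the properties that we shall check.

\begin{dfn}
Suppose that to every category $C$ of one kind we have assigned a category $C'$,
all the $C'$ being of the same kind. A family of functors
$\Phi\colon\calM(D,C)\to\calM(D',C')$ is a \emph{transfer} if
\begin{enumerate}
\item[(T1)] each $\Phi$ is an equivalence;
\item[(T2)] $\Phi(C)\iso C'$ and $\Phi(N\ox_DM)\iso\Phi N\ox_{D'}\Phi M$;
\item[(T3)] $M$ is finitely generated projective on each side if and only if
$\Phi M$ is.
\end{enumerate}
\end{dfn}

\section{Smash products}\label{sec:smash}

For $M\in\calM(B,A)$ put
$\bi{(M\# G)}{y^{(b)}}{x^{(a)}}:=\bi Myx^{b\inv a}$. The formulas
\eqref{eq:smash}, now applied also to elements of $M$, make $M\# G$ an object of
$\calM(B\# G,A\# G)$. A morphism $\theta$ induces the morphism
$m_{b,a}\mapsto\theta(m)_{b,a}$.

\begin{prp}\label{prp:smash}
The functors $?\# G$ form a transfer.
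\end{prp}

\begin{proof}
(T1) The point is that, for each $g$, the group $G$ permutes the pairs $(b,a)$
with $b\inv a=g$ simply transitively.

A family of linear maps from $M\# G$ to $M'\# G$ therefore commutes with $G$
exactly when its $(y^{(b)},x^{(a)})$-component depends only on $y$, $x$ and
$b\inv a$, that is, when it comes from a degree-preserving family of linear maps
from $M$ to $M'$. By \eqref{eq:smash}, one family respects multiplication if and
only if the other does. So $?\# G$ is fully faithful.

Given $L\in\calM(B\# G,A\# G)$, let $\bi Myx^g$ be the $\kk$-module of families
\[
m=(m_{b,a})_{b\inv a=g},\qquad m_{b,a}\in\bi L{y^{(b)}}{x^{(a)}},\qquad
h(m_{b,a})=m_{hb,ha}\quad(h\in G).
\]
By simple transitivity, each projection $m\mapsto m_{b,a}$ is bijective. For
homogeneous morphisms $f'$ of $B$ and $f$ of $A$, define
\[
(f'mf)_{b',a'}:=f'_{b',b}\;m_{b,a}\;f_{a,a'},
\qquad b:=b'\deg f',\quad a:=b\deg m.
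\]
This is again such a family, of degree $\deg f'\deg m\deg f$. The unit and
associative laws are inherited from $L$, so $M\in\calM(B,A)$. The two displays
say that the projections form an isomorphism $M\# G\iso L$ of $G$-invariant
bimodules.

(T2) The regular bimodules correspond by definition. The factorizations of
$c\inv a$ into two and into three factors are uniquely of the forms
$(c\inv b)(b\inv a)$ and $(c\inv d)(d\inv b)(b\inv a)$. Hence
$\bi{(N\ox_BM)}zx^{c\inv a}$ is the quotient of
\[
\bigoplus_{y\in B,\ b\in G}\bi Nzy^{c\inv b}\ox_\kk\bi Myx^{b\inv a}
\]
by the relations $nf\ox m=n\ox fm$, with $n,f,m$ of degrees $c\inv d$,
$d\inv b$, $b\inv a$. This is also the definition of the
$(z^{(c)},x^{(a)})$-component of $(N\# G)\ox_{B\# G}(M\# G)$. In both
descriptions, morphisms act by $f'(n\ox m)f=f'n\ox mf$, and $G$ translates the
labels $c,b,a$ without changing $n\ox m$.

(T3) A right $A\# G$-module $U$ is a family of $\kk$-modules with a unital
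associative multiplication
$U_{x^{(a)}}\times\bi Ax{w}^h\to U_{w^{(ah)}}$. With $U_x^a:=U_{x^{(a)}}$, this
is precisely a graded right $A$-module, and the morphisms agree too. Under this
equivalence, ${}_{y^{(b)}}(M\# G)$ becomes ${}_yM$ with each degree $g$ renamed
$bg$. By Lemmas \ref{lem:intrinsic} and \ref{lem:forget}, it is finitely
generated projective if and only if the ungraded module ${}_yM$ is.

Likewise, ${}_yV^{b\inv}:={}_{y^{(b)}}V$ identifies left $B\# G$-modules with
graded left $B$-modules. It turns $(M\# G)_{x^{(a)}}$ into $M_x$ with each degree
$g$ renamed $ga\inv$, and the same lemmas apply.
\end{proof}

\section{Orbit bimodules and Cohen-Montgomery duality}\label{sec:orbit}

For $M\in\calM(S,R)$ put $\bi{(M/G)}yx^g:=\bi My{gx}$. The product $*$ of
\eqref{eq:orbit}, now applied also to elements of $M$, makes $M/G$ an object of
$\calM(S/G,R/G)$. Indeed, if $\deg u=g$ and $\deg v=h$, both bracketings of
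$u*v*w$ equal $u\,g(v)\,(gh)(w)$. On morphisms, $?/G$ acts componentwise.

In this section we write $R':=(R/G)\# G$ for every $G$-category $R$. Given
functors $\pi\colon R'\to R$ and $\pi\colon S'\to S$, we denote restriction along
them by $\pi^*$, so that $\bi{(\pi^*M)}qp=\bi M{\pi q}{\pi p}$.

\begin{lem}\label{lem:pi}
There are $\kk$-linear functors $\pi\colon R'\to R$ which are fully faithful, are
surjective on objects and satisfy $\pi g=g\pi$ for all $g\in G$, such that
\[
(M/G)\# G\iso\pi^*M\quad\text{in }\calM(S',R'),
\]
naturally in $M\in\calM(S,R)$. Here $G$ acts on $\pi^*M$ as it does on $M$.
\end{lem}

\begin{proof}
Put $\pi(x^{(a)}):=ax$. For each $G$-invariant bimodule $M$, including the
regular ones, consider the linear bijections
\[
\pi\colon\bi{((M/G)\# G)}{y^{(b)}}{x^{(a)}}=\bi My{b\inv ax}
\longrightarrow\bi M{by}{ax},\qquad m_{b,a}\mapsto b(m).
\]
They are natural in $M$ and send identity morphisms to identity morphisms. They
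respect the action and all products, because
\begin{gather*}
\pi(g(m_{b,a}))=\pi(m_{gb,ga})=(gb)(m)=g(\pi(m_{b,a})),\\
\pi(u_{c,b}\,v_{b,a})=c\bigl(u\cdot(c\inv b)(v)\bigr)=c(u)\,b(v)
=\pi(u_{c,b})\,\pi(v_{b,a}).
\end{gather*}
For $M=R$ this gives the functor, and for general $M$ the isomorphism.
\end{proof}

\begin{prp}\label{prp:restriction}
The functors $\pi^*\colon\calM(S,R)\to\calM(S',R')$ form a transfer.
\end{prp}

\begin{proof}
Since $\pi$ is an equivalence, $\pi^*$ is an equivalence on ordinary left
modules, right modules and bimodules.

(T1) Let $g^*$ be restriction along the automorphisms given by $g\in G$. A
$G$-invariant structure on an ordinary bimodule $M$ is a family of bimodule
morphisms $\phi_g\colon M\to g^*M$ with $\phi_1=1$ and
$\phi_{gh}=h^*(\phi_g)\phi_h$. A morphism $(M,\phi)\to(M',\phi')$ is a bimodule
morphism $\theta$ with $\phi'_g\theta=g^*(\theta)\phi_g$. On ordinary bimodules
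$\pi^*$ is fully faithful and satisfies $\pi^*g^*=g^*\pi^*$, so it preserves and
reflects these equations. Thus it is fully faithful on $\calM(S,R)$, and every
$G$-invariant structure on $\pi^*M$ comes from one on $M$. As every ordinary
$S'$-$R'$-bimodule is isomorphic to some $\pi^*M$, it is also dense.

(T2) The functor $\pi$ itself is an isomorphism $R'\iso\pi^*R$ in
$\calM(R',R')$. The map
\[
\pi^*N\ox_{S'}\pi^*M\to\pi^*(N\ox_SM),\qquad n\ox m\mapsto n\ox m
\]
is a morphism of $G$-invariant bimodules. Its inverse sends a tensor $n\ox m$
formed at $y\in S$ to the same tensor formed at any object above $y$. Every
morphism of $S$ lifts between any objects above its source and target. So this
rule is independent of the choice (lift $1_y$) and respects the relations
$ns\ox m=n\ox sm$ (lift $s$).

(T3) We have ${}_q(\pi^*M)=\pi^*({}_{\pi q}M)$ and
$(\pi^*M)_p=\pi^*(M_{\pi p})$, and $\pi$ is surjective on objects. Apply
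Lemma \ref{lem:intrinsic}.
\end{proof}

\begin{cor}\label{cor:orbit}
The functor $?/G\colon\calM(S,R)\to\calM(S/G,R/G)$ is an equivalence.
\end{cor}

\begin{proof}
Its composite with the equivalence $?\# G$ is isomorphic to the equivalence
$\pi^*$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Stable equivalences of Morita type}

The following is \cite[Definition 8.4]{AP}, which refines a notion of Brou\'e
\cite{Br}.

\begin{dfn}\label{dfn:stable}
Let $C,D$ be of the same kind, $M\in\calM(D,C)$ and $N\in\calM(C,D)$. The pair
$(M,N)$ \emph{induces a stable equivalence of Morita type} between $C$ and $D$,
called $G$-\emph{invariant} or $G$-\emph{graded} according to the kind, if $M$
and $N$ are finitely generated projective on each side and
\begin{equation}\label{eq:stable}
N\ox_DM\iso C\oplus P,\qquad M\ox_CN\iso D\oplus Q
\end{equation}
in $\calM(C,C)$ and $\calM(D,D)$, for some $P$ and $Q$ that are finitely
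generated projective in the sense of Definition \ref{dfn:fgp}. For brevity we
then call $(M,N)$ a \emph{stable pair} for $C,D$.
\end{dfn}

The next statement contains the theorem of the introduction.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item
A pair $(M,N)$ of $G$-invariant bimodules is a stable pair for $R,S$ if and only
if $(M/G,N/G)$ is a stable pair for $R/G,S/G$. Up to isomorphism, every stable
pair for $R/G,S/G$ arises in this way.
\item
A pair $(M,N)$ of $G$-graded bimodules is a stable pair for $A,B$ if and only if
$(M\# G,N\# G)$ is a stable pair for $A\# G,B\# G$. Up to isomorphism, every
stable pair for $A\# G,B\# G$ arises in this way.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be a transfer. By (T1) and (T2),
\[
N\ox_DM\iso C\oplus P\iff\Phi N\ox_{D'}\Phi M\iso C'\oplus\Phi P.
\]
By (T1) and Lemma \ref{lem:intrinsic}, as $P$ runs over the finitely generated
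projective objects of $\calM(C,C)$, its image $\Phi P$ runs over those of
$\calM(C',C')$, up to isomorphism. The same holds for $M\ox_CN$ and $Q$. Together
with (T3), this shows that $(M,N)$ is a stable pair if and only if
$(\Phi M,\Phi N)$ is.

Taking $\Phi={?\# G}$ gives the first assertion of (2). For $G$-invariant $M,N$,
we use $\Phi=\pi^*$, then Lemma \ref{lem:pi}, then (2), and obtain
\begin{align*}
(M,N)\text{ is stable}
&\iff(\pi^*M,\pi^*N)\text{ is stable}\\
&\iff((M/G)\# G,(N/G)\# G)\text{ is stable}\\
&\iff(M/G,N/G)\text{ is stable}.
\end{align*}
The remaining assertions hold because $?\# G$ and $?/G$ are dense
(Proposition \ref{prp:smash} and Corollary \ref{cor:orbit}).
\end{proof}

\subsection{Morita equivalences and singular equivalences}

The other types of equivalence in \cite[Definitions 8.1, 8.7 and 8.18]{AP} come
from changing condition \eqref{eq:stable} as follows.
\begin{enumerate}
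\item[(a)] \emph{Morita equivalence}: $P$ and $Q$ are zero.
\item[(b)] \emph{Singular equivalence of Morita type}: $P$ and $Q$ need only be
finitely generated and of finite projective dimension in $\calM(C,C)$ and
$\calM(D,D)$.
\item[(c)] \emph{Singular equivalence of Morita type with level $l\ge0$}: the
summands $C$ and $D$ are replaced by their $l$-th syzygies in some projective
resolutions in $\calM(C,C)$ and $\calM(D,D)$.
\end{enumerate}
In the graded case of (b), \cite{AP} measures projective dimension after
forgetting the grading. This makes no difference, by Lemma \ref{lem:forget}
applied to the terms and the syzygies of a graded projective resolution. The
following therefore gives \cite[Theorems 8.3, 8.17 and 8.19]{AP}, again without
projectivity over $\kk$.

\begin{thm}\label{thm:others}
Theorem $\ref{thm:main}$ remains true for pairs inducing an equivalence of any
one of the types {\rm(a)}, {\rm(b)}, {\rm(c)}, with the same level on both sides
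in {\rm(c)}.
\end{thm}

\begin{proof}
A transfer consists of equivalences of abelian categories and sends $C$ to $C'$.
So it matches, up to isomorphism, the zero objects, the finitely generated
objects of finite projective dimension (Lemma \ref{lem:intrinsic}), and the
$l$-th syzygies of $C$ with those of $C'$. With this the proof of
Theorem \ref{thm:main} applies word for word.
\end{proof}

\section{Example}\label{sec:exm}

Let $\kk$ be a field, and let a finite group $G\ne1$ act trivially on
$R=S=\kk$. Then $\calM(R,R)$ is the category of $\kk G$-modules with the diagonal
tensor product, its free object of rank one is $\kk G$, and $R/G=\kk G$. A stable
pair for $R,R$ is a pair of finite-dimensional modules with
$N\ox_\kk M\iso\kk\oplus(\text{projective})$. So Theorem \ref{thm:main}(1)
recovers the familiar stable self-equivalences of $\kk G$ given by endotrivial
modules, and shows that all the $G$-graded ones are of this form.

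\begin{rmk}
This example bears on two statements of \cite{AP}, neither of which was used
above.

(1) Here $R/G\ox_RR/G$ has dimension $|G|^2$. So it is not isomorphic to $R/G$,
contrary to \cite[Lemma 3.3]{AP}. That lemma enters the proof of the formula
\[
(N\ox_SM)/G\iso(N/G)\ox_{S/G}(M/G)
\]
in \cite[Proposition 3.10(2)]{AP}. The formula itself is true for all
$G$-categories. By Lemma \ref{lem:pi} and (T2) for both transfers, the fully
faithful functor $?\# G$ takes each side to $\pi^*(N\ox_SM)$, up to isomorphism.

(2) If the characteristic of $\kk$ divides $|G|$, the trivial module has infinite
projective dimension in $\calM(R,R)$, although it is projective as an ordinary
bimodule. So Lemma \ref{lem:forget} has no $G$-invariant analogue, and the first
assertion of \cite[Remark 8.8(2)]{AP} needs a hypothesis on $G$. In (b) the
projective dimension has to be taken in $\calM(R,R)$, as it is in
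\cite[Definition 8.7(1)]{AP}.
\end{rmk}

\end{document}
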